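\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}\,}

\numberwithin{equation}{section}
\newenvironment{Stmt}[1]{\refstepcounter{equation}\par\medskip\noindent
{\bf (\theequation)} {\sc #1:}\ \itshape}{\par\medskip}
\newenvironment{Pf}[1][Proof]{\par\noindent{\sc #1:} }
{\quad$\blacksquare$\par\medskip}

\title{Serre--Taubes duality in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Smith proved that the counts of holomorphic sections of the
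relative Hilbert schemes of a high degree Lefschetz pencil are symmetric
under $\alpha\mapsto\kappa-\alpha$ when $b_+>1+b_1$. We determine what
happens for pencils of any degree and for every homology class, assuming
only that $b_+>1$. If the fibre $F$ has genus $g$, the symmetry holds
whenever $\alpha\cdot F\notin\{g-2,g-1,g\}$. This includes the range in
which the count can only be defined virtually. In the three remaining
degrees the symmetry can fail, and we find the exact corrections. In the
middle degree it becomes a functional equation for a rational function.
The proofs use no gauge theory.
\end{abstract}

\section{Introduction}

A surface which meets each fibre of a Lefschetz fibration in $r$ points
can be viewed as a section of a bundle of $r$-th symmetric products.
Donaldson and Smith \cite{DS} counted holomorphic sections of this kind.
Smith \cite{Sm} then used Serre duality on the fibres to show that the
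count shares a symmetry which Taubes \cite{Ta} had found for the Gromov
invariant. His argument needs a pencil whose degree is very large compared
with the class being counted. Our aim is to remove this restriction.

Throughout, $f:X\to B=\pp^1$ is a Lefschetz fibration of genus $g\geq2$
with irreducible fibres and at least one section. The blow-up of a pencil
with irreducible fibres, as in \cite{Sm}, is the main example. We identify
$H_2(X;\zz)$ with $H^2(X;\zz)$, and write $F$ for the class of the fibre
and $\kappa$ for the canonical class. For $\alpha\in H_2(X;\zz)$ put
\[
r=\alpha\cdot F,\qquad d=d(\alpha)=\tfrac12(\alpha^2-\kappa\cdot\alpha),
\qquad \chi=\tfrac12(1-b_1+b_+).
\]
The \emph{standard surface count} $\I(\alpha)$ is the Gromov--Witten
invariant of the relative Hilbert scheme $X_r(f)$ which counts sections
whose cycles represent $\alpha$ and pass through $d$ given points. It is
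zero if $r<0$ or $d<0$. Passing from $\alpha$ to $\kappa-\alpha$ preserves
$d$ and replaces $r$ by $2g-2-r$.

The main theorem of \cite{Sm} gives $\I(\alpha)=\pm\I(\kappa-\alpha)$ when
$b_+>1+b_1$, the pencil has high degree, and $\alpha$ is pulled back from
the manifold before blowing up. Usher \cite{Us} showed that $\I(\alpha)$ is
Taubes' Gromov invariant whenever $\omega\cdot\alpha<\omega\cdot F$. With
Taubes' theorems, this improves the constraint to $b_+>1$, still for
pencils of high degree. In both papers the degree hypothesis excludes
bubbling. Without it, bubbles are unavoidable. A line in a linear system
has Chern number $r-g+1$, so for $g/2+1\leq r<g-1$ every smooth fibre of
$X_r(f)$ contains spheres of negative Chern number, and $\I$ has to be
defined by a virtual class. Perutz \cite{Pe} points to this range, and to
the degree $g-1$, as the difficult cases for invariants of this type. Our
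main result covers all degrees.

\begin{Stmt}{Theorem}\label{main}
Suppose that $b_+(X)>1$, and let $\alpha\in H_2(X;\zz)$.
\begin{enumerate}
\item If $r\notin\{g-2,g-1,g\}$, or if $r\neq g-1$ and $d=0$, then
\[ \I(\alpha)=(-1)^\chi\,\I(\kappa-\alpha). \]
\item Suppose $d>0$. If $r\neq g$ then $\I(\alpha)=0$. If $r=g$ then
$\I(\alpha)=(-1)^d\,\I(\alpha-dF)$.
\item Suppose $r=g-1$ and $d=0$, and put
$A_\alpha(q)=\sum_{n\in\zz}\I(\alpha+nF)\,q^n$. Then
$(1-q)^{\chi-2}A_\alpha(q)$ is a Laurent polynomial, and as rational
functions
\[ A_\alpha(q)=q^{2-\chi}A_{\kappa-\alpha}(q^{-1}). \]
\end{enumerate}
\end{Stmt}

\noindent The exceptions in the first part are necessary, so the
unrestricted form of Smith's theorem is false.

\begin{Stmt}{Corollary}\label{sharp}
Let $f$ come from a generic pencil in a high multiple of an ample class on
a smooth projective surface with $p_g>0$. Then
$\I(\alpha)\neq\pm\I(\kappa-\alpha)$ for some classes of degrees $g$ and
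$g-2$. If $\chi\neq2$, the same is true in degree $g-1$.
\end{Stmt}

\noindent These results come from a second count $Q(\alpha)$, in which a
bubble is recorded as a fibre component of the cycle. This count has no
exceptional degrees. The number $w(\alpha)$ below is defined in
(\ref{wall}), and equals $1$ if $b_1=0$.

\begin{Stmt}{Theorem}\label{Qthm}
If $b_+>1$ then $Q(\alpha)=(-1)^\chi Q(\kappa-\alpha)$ for every $\alpha$.
If $b_+=1$ and $d\geq0$ then
\[ Q(\alpha)-(-1)^\chi Q(\kappa-\alpha)=\pm w(\alpha). \]
If in the second case $r>g$, and either $r>2g-2$ or
$\omega\cdot(\kappa-\alpha)<0$, then $\I(\alpha)=\pm w(\alpha)$.
\end{Stmt}

\noindent Here $\omega$ is any symplectic form taming the almost complex
structure fixed in Section 2. The last assertion is a version, for any
pencil and any $b_1$, of the second part of Smith's theorem, whose proof
takes place in the range $r>2g-2$.

There are two main ideas. The first is to realise $X_r(f)$ and
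$X_{2g-2-r}(f)$ as the two quotients of the critical locus of one function.
A single equation then interpolates between them, and no Brill--Noether
theory is needed for the duality. This is a gauged linear sigma model in
the sense of Witten \cite{Wi}, with the extra field of Chang and Li
\cite{CL}. Toda \cite{To} has related symmetric products by such a
variation of quotient in algebraic geometry. What we add is a way of making
the construction work over a non-integrable fibration.

The second idea concerns the comparison of $\I$ with $Q$. For algebraic
targets, such comparisons are the quasimap wall-crossing formulae of
Ciocan-Fontanine, Kim and Zhou \cite{CK,Zh}, which do not apply here.
Instead we enlarge the target until its space of sections has only
tautological cohomology, and show that this forces the shape of the
correction terms. Our use of all families at once is modelled on Pardon's
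\cite{Pa}. The special behaviour in degrees $g-1$ and $g$ is already
visible in the quantum cohomology of a single symmetric product \cite{BT},
and the functional equation is of the kind associated with a flop
\cite{LLW}. For the counterpart of the duality on projective surfaces, see
\cite{DKO,DG}.

\medskip
\noindent\textbf{Outline of the paper:}
\begin{enumerate}
\item Section 2 describes both Hilbert schemes by one map of vector bundles
over the Picard fibration, and defines $\I$.
\item Section 3 constructs $Q$ and proves its duality.
\item Section 4 compares $Q$ with $\I$. The comparison is explicit for
$r\geq g$, and for $r=g-1$ when $d=0$. In general it is triangular.
\item Section 5 shows that $Q$ has simple type, which removes the unknown
correction terms, and proves the theorems.
\item Section 6 gives the examples and says what is left open.
\end{enumerate}

\section{Hilbert schemes and Picard complexes}

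\subsection{The Picard complex}

Fix an almost complex structure $j$ on $X$ for which $f$ is holomorphic. We
require $j$ to be integrable over a non-empty union $B_0\subset B$ of
closed discs, with the critical values in its interior. Fix also a section
$e$ which is holomorphic over $B_0$. The invariant $\I$ does not depend on
$j$, and we take the complex structures on the fibres to be generic.

Let $P=P_r(f)$ be the compactified Picard fibration, and put $Z=X_r(f)$ and
$Z'=X_{2g-2-r}(f)$. These are smooth compact manifolds. Their projections
to $B$ are submersions exactly at the points given by invertible sheaves,
so sections meet only these points; see \cite{DS} and
\cite[Section 3]{Sm}. They, and the bundles below, are pulled back from
algebraic families over the moduli stack of pointed irreducible nodal
curves. They are therefore \emph{fibrewise holomorphic}, by which we mean
smooth, holomorphic along each fibre, and holomorphic over $B_0$.

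An almost complex structure on such a space is \emph{fibred} if it makes
the projection holomorphic and is standard on the fibres and over $B_0$.
Two fibred structures differ by a $(0,1)$-form on $B$ with values in
vertical vector fields. Each is tamed by a symplectic form given by
Thurston's construction. We write $T^v$ for vertical tangent bundles.

Since $f$ has a section, there is a Poincar\'e sheaf $\mathcal L$ on
$X\times_BP$ \cite{AK}. Normalise it so that its restriction to
$e\times_BP$ is pulled back from a line bundle of degree $\alpha\cdot e$ on
$B$. A section $\sigma$ of $P$ then defines a line bundle $L_\sigma$ on
$X$. Let $\Gamma$ be the space of sections with $c_1(L_\sigma)=\alpha$.
Replacing $\alpha$ by $\alpha-nF$ twists $\mathcal L$ by $\Oh_B(-n)$, does
not change $\Gamma$, and replaces $d$ by
\[ d_n=d-n(r-g+1). \]
The invertible sheaves in $P$ form a torsor under $\mathcal H/R^1f_*\zz$,
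where $\mathcal H=R^1f_*\Oh$. The Leray spectral sequence gives
$H^0(R^1f_*\zz)=H^1(X;\zz)$ and $H^1(R^1f_*\zz)=F^\perp/\zz F$. Hence
$\Gamma$ is connected. A choice of base point identifies it with the space
of sections of $\mathcal H$ modulo $H^1(X;\zz)$.

Let $\pi:X\times_BP\to P$ be the projection. For $N\gg0$, restriction gives
a fibrewise holomorphic map of vector bundles on $P$,
\[
\phi:\ E_0=\pi_*\mathcal L(Ne)\longrightarrow
E_1=\pi_*\big(\mathcal L(Ne)|_{Ne}\big).
\]
At a sheaf $L$ on a fibre $\Sigma$, its kernel is $H^0(L)$ and its cokernel
is $H^1(L)$. Write $\pp(\cdot)$ for the bundle of lines. The Abel--Jacobi
map \cite{AK} and Serre duality give
\[
Z=\{\phi s=0\}\subset\pp(E_0),\qquad Z'=\{\phi^*t=0\}\subset\pp(E_1^*).
\]
More precisely, the involution $L\mapsto L^\vee\otimes K_\Sigma$ makes
$\phi^*:E_1^*\otimes K_B\to E_0^*\otimes K_B$ a complex of the same kind
for the class $\kappa-\alpha$. Everything below applies to either complex.

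We need three facts. First, suppose that $L$ is invertible and that
$s\in\ker\phi$ and $t\in\ker\phi^*$ are non-zero. The vertical derivative
of $\langle t,\phi s\rangle$ along $P$ is the product
$st\in H^0(K_\Sigma)=H^1(\Oh_\Sigma)^*$. Since $\Sigma$ is irreducible,
\begin{equation}\label{petri}
\langle t,d\phi\,s\rangle\neq0.
\end{equation}
Equivalently, $y=\phi s$ is a fibrewise submersion along
$\{y=0,\ s\neq0\}$.

Second, write $\ind$ for the rank plus the degree of a bundle on $B$.
Grothendieck--Riemann--Roch gives, as in \cite[(4.3), (6.5)]{Sm},
\begin{equation}\label{index}
\ind\sigma^*T^vP=1-\chi,\qquad
\ind\sigma^*E_0-\ind\sigma^*E_1=\chi+d\qquad(\sigma\in\Gamma).
\end{equation}

Third, the theta bundle $\Theta=\det E_1\otimes\det E_0^{-1}$ is ample on
every fibre of $P$ \cite{Es}.

\begin{Stmt}{Lemma}\label{compact}
Let $\sigma_i\in\Gamma$ be holomorphic over $B_0$, with
$|\dbar\sigma_i|\leq C$ for some fibred structure. Then a subsequence
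converges, uniformly and weakly in $L^4_1$, to an element of $\Gamma$.
\end{Stmt}

\begin{Pf}
The energies are bounded, because the homology class is fixed. Smooth
fibres are tori, so bubbles can form only in the singular fibres, near
which the $\sigma_i$ are holomorphic. By Gromov compactness a subsequence
converges to a section $\sigma$ together with spheres in those fibres.

The bundles $L_{\sigma_i}$ and $L_\sigma$ are isomorphic away from small
neighbourhoods of finitely many irreducible fibres. Their Chern classes
therefore differ by a multiple of $F$. They also agree on $e$, so
$\sigma\in\Gamma$. Thus $\sigma$ and $\sigma_i$ have the same
$\Theta$-degree. By ampleness there are no bubbles.
\end{Pf}

\noindent We shall also use the similarity principle
\cite[Section 2.3]{MS}. If a non-zero section $\psi$ of a vector bundle on
$B$ satisfies $|\dbar\psi|\leq C|\psi|$, then locally $\psi=z^k\psi'$ with
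$\psi'\in L^4_1$ and $\psi'(0)\neq0$. The $L^4_1$-norm of such a section is
bounded in terms of its $L^2$-norm.

\subsection{The standard surface count}

A section $u$ of $Z$ has cycle class $\alpha-nF$ exactly when its image in
$P$ lies in $\Gamma$ and $\deg u^*\Oh(1)=-n$. For a fibred structure $J$,
let $\M(\alpha-nF)$ be the space of such holomorphic sections. By
(\ref{index}) its expected complex dimension is $d_n$.

Let $\overline\M(\alpha)$ be the space of stable maps made up of an element
of some $\M(\alpha-nF)$ and spheres of total $\Oh(1)$-degree $n$ which are
contracted in $P$. The argument of (\ref{compact}) shows that this is open
and closed in the space of all stable maps. It is the whole moduli space
for the homology class of a section with cycle $\alpha$, because the cycle
class and the $\Theta$-degree depend only on that class.

Choose distinct regular values $b_1,\dots,b_d$ in the interior of $B_0$,
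and put $z_i=e(b_i)$. The divisors containing $z_i$ form a hypersurface
$\mathcal D(z_i)$ in the fibre over $b_i$, dual in that fibre to
$c_1(\Oh(1))$. Then $\I(\alpha)$ is the Gromov--Witten invariant with the
$d$ insertions $\mathcal D(z_i)$, as in \cite[(4.5)]{Sm}.

We use the rational virtual class of Fukaya--Ono and Li--Tian
\cite{FO,LT}. We regard it as lying in the Borel--Moore homology of the
moduli space, that is, the dual of compactly supported \v Cech cohomology.
Only the following properties are needed.
\begin{itemize}
\item[(V1)] The class is defined for families of almost complex structures
parametrised by a vector space, and is compatible with restriction to
linear subspaces. On the open set of regular maps with smooth domain it is
the fundamental class.
\item[(V2)] Let $Y$ be a compact almost complex submanifold of a closed
symplectic manifold $M$. Suppose the normal Cauchy--Riemann operator is
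bijective along every stable map to $Y$ in a given class. Then these maps
form a union of components of the moduli space for $M$. Their contribution
to an invariant of $M$ is the corresponding invariant of $Y$. This is a
case of \cite[Theorem 1.2]{Zi}.
\end{itemize}

\section{Counting divisors}

\subsection{The equations}

Let $\mathcal V\to P$ be the bundle $E_0\oplus(E_1^*\otimes K_B)$. We write
its points as $\Phi=(\sigma,\psi)$ with $\psi=(s,t)$. The circle acts by
$(s,t)\mapsto(\lambda s,\overline\lambda t)$. Choose a fibred structure
$J_P$ on $P$, Hermitian metrics, and unitary connexions on $E_0$ and $E_1$
compatible with their fibrewise holomorphic structures. These make
$\mathcal V$ almost complex.

The function $W=\langle t,\phi s\rangle$ takes values in $K_B$ and is
fibrewise holomorphic. For a section $\Phi$ of $\mathcal V\to B$ we have
\begin{equation}\label{chain}
\dbar(W\circ\Phi)=dW(\dbar\Phi)+W_0(\Phi).
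\end{equation}
Here $dW$ is the vertical derivative, and $W_0$ is bilinear in $(s,t)$ and
vanishes over $B_0$. By (\ref{petri}), over the invertible sheaves the zero
set of $dW$ consists of the zero-section and the two disjoint cones
\[
\hat Z=\{t=0,\ \phi s=0,\ s\neq0\},\qquad
\hat Z'=\{s=0,\ \phi^*t=0,\ t\neq0\}.
\]
We cancel $W_0$ by a perturbation which is allowed to be singular along the
zero-section. This is what makes control of the Brill--Noether loci
unnecessary.

\begin{Stmt}{Definition}\label{adm}
Let $\nu$ be a smooth $(0,1)$-form on $B$ with values in vertical vector
fields on $\mathcal V\setminus\{\psi=0\}$, vanishing over $B_0$. It is
\emph{admissible} if:
\begin{itemize}
\item[(a)] it is invariant under the circle and under positive rescaling
of $\psi$;
\item[(b)] $dW(\nu)+W_0=0$;
\item[(c)] in a conical neighbourhood of $\hat Z$, its
$(\sigma,s)$-component is independent of $t$ and its $t$-component is
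complex linear in $t$; and likewise near $\hat Z'$, with $s$ and $t$
exchanged.
\end{itemize}
\end{Stmt}

\noindent By (a), the $P$-component $\nu_P$ is bounded and the other
components are $O(|\psi|)$. By (b) and (c), the almost complex structure
defined by the equation $\dbar\Phi=\nu$ preserves $\hat Z$ and $\hat Z'$.
It is $\cc^*$-invariant on each cone, so it induces fibred structures $J$
on $Z$ and $J'$ on $Z'$.

Every pair $(J,J')$ arises in this way. Indeed, lift $J$ invariantly to
$\hat Z$. Near $\hat Z$ take the $t$-component of $\nu$ to be zero. Then
(b) prescribes $dy(\nu)$, and since $y$ is a submersion the lift extends to
a solution. Do the same near $\hat Z'$. Elsewhere $dW\neq0$, so (b) can be
solved pointwise. The conditions are convex, and an invariant partition of
unity completes the construction.

Choose a function $\rho\geq0$ on $B$, not identically zero, supported
outside $B_0$. Using the metrics to turn covectors into vectors, define a
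$(0,1)$-form with values in $T^v\mathcal V$ by
\[
G=\rho\left(\frac{(d_\sigma W)^*}{1+|\psi|^2},\ (d_\psi W)^*\right).
\]
We normalise so that $dW(G)$ is the area form times
\[
\rho\left(\frac{|d_\sigma W|^2}{1+|\psi|^2}+|\phi s|^2+|\phi^*t|^2\right).
\]
For $\tau\in[-1,1]$, consider the equations
\begin{equation}\label{eqn}
\dbar\Phi+G(\Phi)=\nu(\Phi),\qquad
\|s\|_{L^2}^2-\|t\|_{L^2}^2=\tau.
\end{equation}
The unknown is an $L^4_1$ section with $\sigma\in\Gamma$ and
$\psi\not\equiv0$. The second component of the first equation gives
$|\dbar\psi|\leq C|\psi|$. Thus $\psi$ has finitely many zeroes, and the
first component makes sense almost everywhere. Let $\Q(\alpha)$ be the set
of solutions with $\tau=1$, modulo the circle.

\begin{Stmt}{Proposition}\label{solutions}
Every solution of {\rm(\ref{eqn})} has $s\equiv0$ or $t\equiv0$. The space
$\Q(\alpha)$ is compact, and as a set
\[ \Q(\alpha)=\coprod_{n\geq0}\M(\alpha-nF)\times\Sym^nB. \]
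\end{Stmt}

\begin{Pf}
Integrate (\ref{chain}) over $B$. By Stokes' theorem and (b) we obtain
$\int dW(G)=0$. So $G(\Phi)=0$ and $\dbar\Phi=\nu$. Moreover $\Phi$ lies in
$\hat Z\cup\hat Z'$ wherever $\rho>0$ and $\psi\neq0$. The complement of
the zeroes of $\psi$ is connected, and the cones are almost complex
submanifolds. By unique continuation $\Phi$ lies in one of them throughout.
This proves the first assertion.

If $\tau=1$ then $t=0$. By the similarity principle, $[s]$ extends over the
zeroes of $s$ to a $J$-holomorphic section $u$ of $Z$. It has class
$\alpha-nF$, where $n$ is the degree of the zero divisor $T$ of $s$.
Conversely, given $u$, the form $\nu$ defines a holomorphic structure on
the degree $n$ line bundle $u^*\Oh(-1)$. The solutions over $u$ are its
holomorphic sections, which up to scale form $\Sym^nB=\pp^n$.

Compactness follows from (\ref{compact}), the $L^4_1$ bound on $s$, and
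dominated convergence.
\end{Pf}

\noindent We think of $(u,T)$ as the cycle of $u$ together with the fibres
over $T$. Since the data are circle invariant, they can be twisted by
$\Oh_B(-n)$ to give data for $\alpha-nF$. Multiplying $s$ by a section of
$\Oh_B(n)$ and renormalising then defines a map
\begin{equation}\label{iota}
\iota_n:\Q(\alpha-nF)\times\Sym^nB\longrightarrow\Q(\alpha).
\end{equation}
Its image is the set where $\deg T\geq n$.

\subsection{Defining the invariant}

The left side of the first equation in (\ref{eqn}) is a smooth Fredholm
section of a Banach bundle with fibre $L^4$. The right side has lower
order, but $\nu_P$ is discontinuous where $\psi=0$. Fix a cut-off function
$\beta$ which vanishes near $0$ and equals $1$ on $[1,\infty]$. Let
$\varepsilon(\Phi)$ be the $L^4$-norm of the $\psi$-component of
$\dbar\Phi+G-\nu$. Replace $\nu_P$ by
$\beta(|\psi|/\varepsilon(\Phi))\,\nu_P$. This does not change the
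solutions.

The new term is continuous and compact. To see this, let $\Phi_i$ converge
weakly. If $\varepsilon(\Phi_i)$ has a positive limit, the term converges
uniformly. If it tends to zero, the limiting $\psi$ solves its equation and
so has finitely many zeroes. Dominated convergence then applies.

As in Leray--Schauder theory, we may approximate by smooth transverse
sections. This gives a class $[\Q(\alpha)]$ in the \v Cech homology of the
solution set, of dimension $2d$ by (\ref{index}). We orient by deforming
the linearisation to an operator which is complex linear in the variations
of $\sigma$, $s$ and $\overline t$. For locally compact solution sets the
same construction gives a Borel--Moore class, and in families it is
compatible with restriction of the parameters. On a cleanly cut out
component it is dual to the Euler class of the bundle of cokernels.

The configurations with $\psi\not\equiv0$, modulo the circle, form a space
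$\mathcal B\simeq\Gamma\times\cc\pp^\infty$. We call the elements of
\[ \mathbb A=H^*(\mathcal B;\qq)=H^*(\Gamma;\qq)[x] \]
\emph{tautological}. Here $x$ is the Chern class of the line bundle of
which the components of $s$ are sections. Define
\[
Q(\alpha;\gamma)=\langle\gamma,[\Q(\alpha)]\rangle\quad(\gamma\in\mathbb A),
\qquad Q(\alpha)=Q(\alpha;x^d),
\]
with $Q(\alpha)=0$ if $d<0$. Compactness is uniform along paths of data, so
these numbers do not depend on $\nu$, $J_P$, $\rho$, the metrics or the
connexions.

\subsection{Duality}

We first dispose of the solutions with $\psi\equiv0$. The next result
extends \cite[(6.16)]{Sm}.

\begin{Stmt}{Lemma}\label{picard}
If $b_+>1$, there is a fibred $J_P$ with no holomorphic sections in
$\Gamma$. If $b_+=1$, there is one for which they form a regular torus,
homotopy equivalent to $\Gamma$ by inclusion.
\end{Stmt}

\begin{Pf}
Over the regular values $\mathcal H\cong R^1f_*\rr$, so there is a unique
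real Cauchy--Riemann operator $D$ on $\mathcal H$ which kills the lattice.
Over $B_0$ the lattice sections are holomorphic. So there $D$ is the usual
$\dbar$, and it extends across the critical values.

Choose $\sigma_0\in\Gamma$ holomorphic over $B_0$, and
$\eta\in\Omega^{0,1}(\mathcal H)$ supported outside $B_0$. Writing
$\sigma=\sigma_0+a$, the equation $Da=\eta$ defines a fibred structure on
$P$. For $\eta=0$ its sections in $\Gamma$ form $\ker D/H^1(X;\zz)$. This
is compact by (\ref{compact}), so $\dim\ker D=b_1$. By (\ref{index}) the
cokernel has dimension $b_+-1$.

If $b_+=1$, take $\eta=0$. Otherwise take $\eta$ outside the image of $D$,
which is possible by unique continuation for the adjoint.
\end{Pf}

\noindent When $b_+=1$, let $\mathrm{Ind}$ be the index of the family of
$\dbar$-operators on $\sigma^*E_0-\sigma^*E_1$ over this torus, and put
\begin{equation}\label{wall}
w(\alpha)=\int_{T^{b_1}}c_{b_1/2}(-\mathrm{Ind}).
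\end{equation}
This has the same form as the wall-crossing number of Li and Liu \cite{LL}.

\begin{Stmt}{Proposition}\label{duality}
If $b_+>1$, the images of $[\Q(\alpha)]$ and $[\Q(\kappa-\alpha)]$ in
$H_*(\mathcal B;\qq)$ agree up to sign, and
$Q(\alpha)=(-1)^\chi Q(\kappa-\alpha)$. If $b_+=1$ and $d\geq0$, then
$Q(\alpha)-(-1)^\chi Q(\kappa-\alpha)=\pm w(\alpha)$.
\end{Stmt}

\begin{Pf}
The equations with $\tau=-1$ are those which define $\Q(\kappa-\alpha)$
from the dual complex. We connect the two values of $\tau$.

For $R\in[0,1]$, replace $\nu$ by $\beta(|\psi|/R)\,\nu$. To keep the
family continuous at $R=0$, use $R+\varepsilon(\Phi)$ in place of $R$ in
the $P$-component. For solutions of the new equations, Stokes' theorem
gives
\begin{equation}\label{energy}
\int_B dW(G)\leq CR^2.
\end{equation}
We claim that $\|\psi\|_{L^2}$ is bounded, uniformly in $R$ and $\tau$.

Suppose instead that $\|\psi_i\|_{L^2}\to\infty$. We have
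$|\dbar\sigma_i|\leq C$ and $|\dbar\psi_i|\leq C|\psi_i|$. By
(\ref{compact}), a subsequence of $(\sigma_i,\psi_i/\|\psi_i\|_{L^2})$
converges uniformly to some $\Phi=(\sigma,s,t)$. This limit has
$\|s\|=\|t\|\neq0$, and $(s,t)$ has finitely many zeroes. Dividing
(\ref{energy}) by $\|\psi_i\|^2$ shows that $dW$ vanishes along $\Phi$
wherever $\rho>0$. The rescaled $G$-terms therefore tend to zero, and
$\dbar\Phi=\nu$. As in (\ref{solutions}), either $s\equiv0$ or $t\equiv0$.
This contradiction proves the claim.

At $\tau=\pm1$ we may therefore pass from $R=0$ to $R=1$. For $R=1$ the
equations are smooth across the zero-section, and we can drop
$\varepsilon$. Their solutions with $\psi\equiv0$ are the
$J_P$-holomorphic sections. Choose $J_P$ as in (\ref{picard}).

If $b_+>1$ there are no such sections. Varying $\tau$ then gives a compact
cobordism in $\mathcal B$.

If $b_+=1$, truncate the cobordism where $\|\psi\|_{L^2}$ equals a small
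constant. The torus is regular, and near it the $P$-component of $G$ is
quadratic in $\psi$. After rescaling, the new boundary is therefore
homotopic to the projectivised kernel problem for the linear equation in
$(s,\overline t)$ over the torus. That family has index $\mathrm{Ind}$, of
rank $\chi+d=1-b_1/2+d$. The integral of $x^d$ over this boundary is the
Segre number $\pm w(\alpha)$.

It remains to compare signs. The dual problem is oriented using $t$ and
$\overline s$ in place of $s$ and $\overline t$. By (\ref{index}) this
contributes $(-1)^{\chi+d}$. The level function and the generator of the
circle both change sign, and these changes cancel. Finally $x$ becomes
$-x$, which contributes $(-1)^d$. The product is $(-1)^\chi$.
\end{Pf}

\section{Divisors and standard surfaces}

\subsection{Local contributions}

Call $\nu$ \emph{linear} over an open subset of $P$ if it has the form
$(\xi(\sigma),a_0(\sigma)s,a_1(\sigma)t)$ there, with $a_0$ and $a_1$
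complex linear. This holds trivially over the interior of $B_0$.

\begin{Stmt}{Lemma}\label{local}
Let $(u,T)\in\Q(\alpha)$, with $u$ regular and $\deg T=n$, and let $\sigma$
be the image of $u$ in $P$. Suppose that for each $b\in T$ we have
$h^0(u(b))=1$, and $\nu$ is linear near $\sigma(b)$.
\begin{enumerate}
\item If $n=0$ or $r=g$, then $(u,T)$ is a regular solution. Its tangent
space and orientation are those of $\M(\alpha-nF)\times\Sym^nB$. For $n=0$
this also holds in families.
\item If $r=g-1$ and $d=0$, and the hypotheses hold for all $T$, then
$\{u\}\times\Sym^nB$ contributes $(-1)^n\binom{\chi-2}{n}$ times the sign
of $u$ to $Q(\alpha)$.
\end{enumerate}
\end{Stmt}

\begin{Pf}
Near such a solution the unmodified equations are smooth. The factor
involving $\varepsilon$ can be removed by a homotopy which creates no
zeroes. Put $\mathcal T=\sigma^*(T^vP\oplus E_0)$, and let
$\delta:\mathcal T\to\sigma^*E_1$ be the derivative of $y=\phi s$. By (c),
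the linearisation is
\[
L(\zeta,\dot t)=\big(D\zeta+\rho\,\delta^*\overline{\dot t},\ \
D_1^\vee\dot t+\rho\,\overline{\delta\zeta}\big).
\]
Here $D$ is a real Cauchy--Riemann operator on $\mathcal T$, and $D_1$ is a
complex one on $\sigma^*E_1$, with dual $D_1^\vee$. The map $\delta^*$ is a
pointwise adjoint. Condition (b) gives $\delta D=D_1\delta$. This identity
persists along the straight path $D^\theta$, $0\leq\theta\leq1$, from $D$
to its complex linear part. Let $L^\theta$ be the corresponding path of
operators.

Write $s=ps_0$, where $p$ is a section of $\Oh_B(n)$ with divisor $T$. Use
the subscript $0$ for objects attached to the solution $s_0$ in class
$\alpha-nF$. Then $\ker\delta_0/\cc s_0=u^*T^vZ$. On this bundle
$D_0^\theta$ induces the path $D_u^\theta$ which defines the orientation of
$\M(\alpha-nF)$. The map $m(\xi,\dot s)=(\xi,p\dot s)$ sends $\ker\delta_0$
to $\ker\delta$ and intertwines the operators there.

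Choose a finite-dimensional complex space $V$ of $(0,1)$-forms with values
in $\ker\delta_0$ which surjects onto the cokernel of every $D_u^\theta$.
We compute the kernel of $L^\theta$ stabilised by $mV$. Suppose that
$L^\theta(\zeta,\dot t)=(m\eta,0)$ with $\eta\in V$. Integrating
$\dbar\langle\dot t,\delta\zeta\rangle$ shows that $\rho\,\delta\zeta=0$
and $\rho\,\delta^*\overline{\dot t}=0$. The map $\delta$ is onto away from
$T$, so unique continuation gives $\dot t=0$. Also
$D_1\delta\zeta=\delta m\eta=0$, so $\delta\zeta=0$ everywhere.

Away from $T$ we can now write $\zeta=m\zeta_0$ with
$\zeta_0\in\ker\delta_0$. Near $b\in T$, the map $\phi$ has constant rank
along $\sigma$ and its kernel is spanned by $s_0$. So there we have
$\zeta=m\zeta_0+ks_0$, for some $\zeta_0\in\ker\delta_0$ and some function
$k$, both of class $L^4_1$. The equation says that $\dbar k\in p\,L^4$.
Hence $k$ is a holomorphic function plus $p$ times an $L^4_1$ function.

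Sections $\dot p$ of $\Oh_B(n)$ realise all holomorphic jets along $T$, and
each $\dot ps_0$ lies in the kernel. After subtracting one of these, we
have $\zeta=m\zeta_0$ globally. The level condition and the circle quotient
amount to dividing by $\cc s$. Since $H^1(\Oh_B)=0$, the stabilised kernel
is therefore
\[ \ker(D_u^\theta\oplus V)\oplus T_T\Sym^nB \]
for every $\theta$. In particular it has constant dimension.

At $\theta=0$ this shows that $\ker L$ is the tangent space of
$\M(\alpha-nF)\times\Sym^nB$. The cokernels have real dimension
$2(d_n+n-d)=2n(g-r)$ and form a bundle along the path. If $n=0$ or $r=g$
they vanish, and the path identifies the orientations. Adding parameters to
$V$ gives the statement for families.

In the second case the component $\pp^n$ is cut out cleanly. Up to the sign
of $u$, its oriented cokernel bundle is isomorphic to the complex bundle
obtained at $\theta=1$. In K-theory this is $T\pp^n$ minus the index
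bundle. Both $s$ and $\overline t$ have weight one, so by (\ref{index}) the
index bundle is $\chi\cdot\Oh(1)$ up to trivial summands. The Euler number
is thus the coefficient of $x^n$ in $(1+x)^{n+1-\chi}$. This is
$\binom{n+1-\chi}{n}=(-1)^n\binom{\chi-2}{n}$.
\end{Pf}

\begin{Stmt}{Proposition}\label{explicit}
For any value of $b_+$, and $d\geq0$, we have
\[
Q(\alpha)=\begin{cases}
\I(\alpha)&\text{if }r>g,\\[2pt]
\sum_{n=0}^d\binom dn\,\I(\alpha-nF)&\text{if }r=g,\\[2pt]
\sum_{n\geq0}(-1)^n\binom{\chi-2}{n}\,\I(\alpha-nF)
&\text{if }r=g-1\text{ and }d=0.
\end{cases}
\]
\end{Stmt}

\begin{Pf}
Every section passes over $B\setminus B_0$. So for generic fibred $J$ all
sections are regular, and their evaluation maps are transverse to any given
countable collection of submanifolds.

Suppose $r\geq g$. On $\Q(\alpha)$, the class $x^d$ is localised at the
common zeroes of the values $s(z_i)$. If $(u,T)$ is such a zero and
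$\deg T=n$, then $u$ meets $\mathcal D(z_i)$ for each $b_i\notin T$. Hence
$d_n\geq d-n$, that is, $n(r-g)\leq0$.

For $r>g$ this forces $n=0$. For $r=g$ it forces $T$ to consist of $n$
distinct points among the $b_i$, and $u$ to be one of the isolated sections
satisfying the other $d-n=d_n$ constraints. By genericity, for $b_i\in T$
the divisor $u(b_i)$ does not contain $z_i$ and has $h^0=1$. So
(\ref{local}) applies. The derivative of the constraints is block diagonal,
and is complex linear and invertible on $T_T\Sym^nB$. Thus $(u,T)$ counts
with the sign of $u$.

A constrained stable map determines such a pair $(u,T)$, with $T$ recording
the degrees of its bubbles. A bubble is contracted in $P$, so it can be
attached only where $h^0\geq2$. Hence there are none. By (V1),
$\I(\alpha)$ is the signed count of constrained sections, and the same
holds for each $\alpha-nF$. The first two formulae follow.

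Now let $r=g-1$ and $d=0$, so that every $d_n$ is zero. The divisors with
$h^0\geq2$ have positive complex codimension in every fibre. On a smooth
non-hyperelliptic curve they have codimension at least two, by Martens'
theorem \cite[Chapter IV]{ACGH}, and for $g=2$ there are none. As the
fibres are generic, this locus has real codimension at least four in $Z$,
and the sections avoid it. There are then no bubbles. Each
$\M(\alpha-nF)$ is a finite set with signed count $\I(\alpha-nF)$, and only
finitely many are non-empty.

Over the open set $\{h^0\leq1\}\subset P$, the manifold $Z$ embeds as the
degeneracy locus of $\phi$. There (\ref{petri}) shows that the map
\[ (\xi,a_0,a_1)\longmapsto d\phi(\xi)+\phi a_0+a_1^*\phi \]
is onto $\Hom(E_0,E_1)$. Along $Z$, its kernel projects onto $T^vZ$. So
there is a linear solution of (b) on this open set which induces $J$. Using
a cut-off function on $P$, we can take $\nu$ to be linear near all of our
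sections. The second part of (\ref{local}) gives the last formula.
\end{Pf}

\subsection{Bubbles of negative Chern number}

For $r<g-1$, the classes $\alpha-nF$ have larger virtual dimension than
$\alpha$, and their sections cannot be kept away from the spheres. We shall
not compute the resulting corrections. It is enough to know their shape.

\begin{Stmt}{Proposition}\label{triangular}
Let $d\geq0$. If $N$ is large enough, there are tautological classes
$\gamma_1,\dots,\gamma_{n_0}$ such that
\[ \I(\alpha)=Q(\alpha)+\sum_{n=1}^{n_0}Q(\alpha-nF;\gamma_n). \]
\end{Stmt}

\begin{Pf}
Fix $J$. By positivity of area, there is an $n_0$ such that
$\M(\alpha-nF)$ is empty for $n>n_0$. Choose $N$ so that
\begin{equation}\label{rank}
\mathrm{rk}\,E_0\geq d_n+n+2\qquad(0\leq n\leq n_0).
\end{equation}

\emph{Step 1: enlarging the target.} Let $\Xi$ be a large negative power of
$\Theta$, twisted by a line bundle from $B$ so that it has degree $-1$ on
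the sections in $\Gamma$. By relative ampleness there are fibrewise
holomorphic sections $\phi_1,\dots,\phi_\ell$ of
$\Hom(E_0,E_1)\otimes\Xi^{-1}$ which span at every point. Let $P^+$ be the
total space of $\Xi^{\oplus\ell}$, with fibre co-ordinates $v_i$, and put
\[
\phi^+=\phi+\sum v_i\phi_i,\qquad Z^+=\{(\sigma,v,[s]):\phi^+s=0\}.
\]
Then $Z^+$ is an affine bundle over $\pp(E_0)$, and $Z=\{v=0\}\subset Z^+$.
Its projective completion is a closed symplectic manifold. We use the
virtual class of the completion, restricted to the open set of stable maps
which lie in $Z^+$ and satisfy the conditions defining
$\overline\M(\alpha)$.

Property (\ref{petri}) holds for $\phi^+$, so the constructions of
Sections 3.1 and 3.2 and the case $n=0$ of (\ref{local}) apply to it. The
only change is that the solution spaces $\Q^+$ are merely locally compact.
The virtual dimensions and the ring $\mathbb A$ are unchanged.

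For small $v$, property (\ref{petri}) holds using only the directions of
$P$. So we can choose an admissible $\nu^+$ which agrees with $\nu$ on
$v=0$ and has no $v$-component near there. We can also arrange that the
induced structure $J^+$ extends to the completion of $Z^+$. Cut off the
$v$-component of $G$ near $v=0$; the proof of (\ref{solutions}) is
unaffected.

Near $v=0$ the equation for $v$ is now $\dbar v=0$ on
$\sigma^*\Xi^{\oplus\ell}$. This operator is bijective for every $\sigma$.
Hence $\Q(\alpha-nF)$ is open and closed in $\Q^+(\alpha-nF)$, and the two
virtual classes agree on it. Since $\Xi$ is trivial on bubbles, the normal
operator along any stable map to $Z$ is also bijective. By (V2), the stable
maps with $v=0$ contribute exactly $\I(\alpha)$.

\emph{Step 2: families.} Let $\mathcal J$ be the complex vector space of
$(0,1)$-forms on $B$ with values in vertical vector fields on $Z^+$,
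compactly supported in the part lying over invertible sheaves. These forms
need not vanish over $B_0$. Extend each $\lambda\in\mathcal J$, linearly in
$\lambda$, to a form $\tilde\lambda$ satisfying (a), (c) and
$dW(\tilde\lambda)=0$. For a finite-dimensional complex subspace
$\Lambda\subset\mathcal J$, the structures $J^++\lambda$ and the
perturbations $\nu^++\tilde\lambda$ give parametrised moduli spaces, which
we mark with a subscript $\Lambda$.

The space $\Q^+_\Lambda(\alpha)$ is described by (\ref{solutions}). The
maps $\iota_n$ of (\ref{iota}) are proper, by the $L^4_1$ bound on $s$. So
the sets $\Q^{\geq n}_\Lambda=\{\deg T\geq n\}$ are closed, and there are
homeomorphisms
\[
S_{n,\Lambda}:=\Q^{\geq n}_\Lambda\setminus\Q^{\geq n+1}_\Lambda
\cong\M^+_\Lambda(\alpha-nF)\times\Sym^nB.
\]

Recording the degrees of the bubbles defines a map $c$ from the space of
stable maps, with $d$ marked points, to $\Q^+_\Lambda(\alpha)$. This map is
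continuous. Indeed, along a convergent sequence of stable maps, the
sections of $P^+$ converge uniformly, because the bubbles are contracted
there. So a subsequence of the corresponding solutions converges, and the
limit has the correct section $u$. Over a disc whose boundary avoids the
divisors, $\Oh(1)$ has total degree zero on the stable map, relative to the
trivialisation given by $s$. This persists in the limit, so the limiting
divisor is also correct.

The map $c$ is proper by Gromov compactness, since the stable maps over a
compact set stay in a compact part of $Z^+$. Cap the virtual class with the
$d$ insertions $c_1(\Oh(1))\cdot[b_i]$ and push forward by $c$. We obtain a
Borel--Moore class $\xi_\Lambda$ on $\Q^+_\Lambda(\alpha)$, of dimension
$\dim_\rr\Lambda$.

For $\mathcal Y=\Q^{\geq n}$ or $S_n$, put
\[
\mathbb H(\mathcal Y)=\varinjlim_\Lambda
H_c^{\dim_\rr\Lambda}(\mathcal Y_\Lambda;\qq).
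\]
The maps in the direct system are the Gysin maps, given by the Thom class
of $\Lambda$ in a larger subspace. Call a linear functional on
$\mathbb H(\mathcal Y)$ a \emph{universal class}. By (V1), the
$\xi_\Lambda$ define a universal class $\xi$ on $\Q^{\geq0}$. Similarly,
each $\eta\in\mathbb A\otimes H^*(\Sym^nB)$ of degree $2(d_n+n)$ defines a
universal class on $\Q^{\geq n}$,
\[
\xi_n(\eta)=\iota_{n*}\big(\eta\cap([\Q^+(\alpha-nF)]\times[\Sym^nB])\big).
\]
Direct limits are exact. So a universal class on $\Q^{\geq n}$ which
vanishes on $S_n$ comes from one on $\Q^{\geq n+1}$.

\emph{Step 3: for $n\leq n_0$, every universal class on $S_n$ is the
restriction of some $\xi_n(\eta)$.} Any compact subset of
$\M^+_\Lambda(\alpha-nF)$ becomes regular when $\Lambda$ is enlarged. So
$\mathbb H(S_n)$ can be computed from the regular loci. These are oriented
manifolds, and Poincar\'e duality gives
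\[
\mathbb H(S_n)=\varinjlim_\Lambda H_{2(d_n+n)}
\big(\M^{+,\mathrm{reg}}_\Lambda(\alpha-nF)\times\Sym^nB\big).
\]
Let $\Gamma_n$ be the space of all smooth sections of $Z^+$ in class
$\alpha-nF$. We claim that the natural map from this limit to
$H_{2(d_n+n)}(\Gamma_n\times\Sym^nB)$ is an isomorphism.

Consider a family $u_k\in\Gamma_n$, parametrised by a finite complex, with
a lift to some $\M^{+,\mathrm{reg}}_\Lambda$ over a subcomplex. Each $u_k$
is holomorphic for a non-empty affine space of $\lambda\in\mathcal J$. A
partition of unity extends the given lift to a continuous choice
$\lambda_k$. Approximate $\lambda_k$ in $C^1$, relative to the subcomplex,
by a family in a finite-dimensional space. Take this space large enough to
surject onto all the cokernels. The implicit function theorem then moves
$u_k$ slightly into the regular locus, keeping it fixed over the
subcomplex. Applied to cycles and to homologies, this proves the claim.

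By (\ref{local}), $[\Q^+(\alpha-nF)]$ restricts to the fundamental class of
the regular locus. It therefore remains to show that
$\mathbb A\to H^*(\Gamma_n;\qq)$ is onto in degrees up to $2(d_n+n)$. This
is the purpose of the enlargement. As $Z^+$ is an affine bundle over
$\pp(E_0)$, the space $\Gamma_n$ is homotopy equivalent to the
corresponding space of sections of $\pp(E_0)$. Since $B$ is simply
connected, that in turn is equivalent to the space of pairs $(\sigma,s)$
modulo $\cc^*$, where $s$ is a nowhere zero section of $\sigma^*E_0(-n)$.
For fixed $\sigma$, the space of such $s$ is
$(2\,\mathrm{rk}\,E_0-4)$-connected. So $\Gamma_n\to\mathcal B$ induces an
isomorphism on cohomology in degrees up to $2\,\mathrm{rk}\,E_0-4$. By
(\ref{rank}) this suffices.

\emph{Step 4: conclusion.} On the regular part of $S_0$, each insertion is
the pullback of $c_1(\Oh(1))$ by evaluation at $b_i$, which is $x$. By
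(V1), $\xi$ agrees with $\xi_0(x^d)$ on $S_0$, so their difference comes
from $\Q^{\geq1}$. Applying Step 3 repeatedly, we find classes $\eta_n$
such that
\[ \xi-\xi_0(x^d)-\sum_{n=1}^{n_0}\xi_n(\eta_n) \]
comes from $\Q^{\geq n_0+1}$.

Now take $\Lambda=0$, and evaluate on the characteristic function of the
compact open subset $\Q(\alpha)=\{v=0\}$. This subset does not meet
$\Q^{\geq n_0+1}$, so the result is zero. By Step 1, the terms are
$\I(\alpha)$, $Q(\alpha)$ and $Q(\alpha-nF;\gamma_n)$, where $\gamma_n$ is
the integral of $\eta_n$ over $\Sym^nB$.
\end{Pf}

\section{Serre duality for standard surfaces}

\subsection{Simple type}

Let $j'$ be any fibred almost complex structure on $X$. It induces a
H\"older continuous fibred structure on $Z$, whose holomorphic sections are
the $j'$-holomorphic cycles without fibre components. This is the
tautological correspondence of \cite[Section 5.1]{Sm}; see also
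\cite[Section 1]{Us}.

Approximate that structure uniformly by smooth ones. If $[\Q(\alpha)]$ is
non-zero in $H_*(\mathcal B;\qq)$, each approximation has a solution. By
(\ref{compact}) and the bound on $s$, a subsequence converges to a solution
for the H\"older structure. Hence
\begin{equation}\label{effective}
[\Q(\alpha)]\neq0\text{ in }H_*(\mathcal B;\qq)\ \Longrightarrow\
\alpha\text{ is an effective $j'$-holomorphic cycle.}
\end{equation}
The argument which follows is that of Taubes \cite{Ta} and
\cite[(6.13)]{Sm}. We apply it to all tautological insertions at once.

\begin{Stmt}{Proposition}\label{simple}
If $b_+>1$ and $d(\alpha)>0$, then $Q(\alpha;\gamma)=0$ for every
$\gamma\in\mathbb A$.
\end{Stmt}

\begin{Pf}
Suppose not. By (\ref{duality}) and (\ref{effective}), both $\alpha$ and
$\kappa-\alpha$ are effective for every fibred $j'$.

Take $j'$ generic. The available perturbations are antilinear maps from
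horizontal to vertical vectors, supported away from $B_0$. They span the
normal bundle along an open subset of any simple curve which is not a
fibre. So all such curves are regular, as in the proof of
\cite[Lemma 2.1]{Us}. For one of genus $h$, regularity and adjunction give
\[ h-1-\kappa\cdot C\geq0,\qquad C^2+\kappa\cdot C\geq2h-2. \]
Thus $C^2\geq0$ unless $C$ is an embedded sphere of square $-1$. Fibres are
irreducible and have square zero.

Distinct exceptional spheres are disjoint. Otherwise, smoothing one
intersection would give a positively immersed symplectic sphere of Chern
number two. By McDuff's theorem \cite{Mc}, $X$ would then be a blow-up of a
rational or ruled surface, and so have $b_+=1$.

We may therefore write
\[ \alpha=C+\sum m_iS_i,\qquad\kappa-\alpha=C'+\sum m_i'S_i. \]
Here the $S_i$ are disjoint exceptional spheres, $m_i,m_i'\geq0$, and $C$
and $C'$ are sums of irreducible curves of non-negative square. Put
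$a_i=C\cdot S_i\geq0$ and $a_i'=C'\cdot S_i\geq0$. Since
$\kappa\cdot S_i=-1$, we have $(a_i-m_i)+(a_i'-m_i')=-1$. So $a_i\geq m_i$
or $a_i'\geq m_i'$. In either case $m_ia_i'+m_i'a_i-m_im_i'\geq0$. Summing
over $i$,
\[ -2d=\alpha\cdot(\kappa-\alpha)\geq C\cdot C'\geq0, \]
which is a contradiction.
\end{Pf}

\subsection{Proofs of the theorems}

\begin{Pf}[Proof of (\ref{Qthm})]
The first two assertions are in (\ref{duality}). Under either extra
hypothesis $\kappa-\alpha$ is not effective, so $Q(\kappa-\alpha)=0$ by
(\ref{effective}). Since $r>g$, we have $Q(\alpha)=\I(\alpha)$ by
(\ref{explicit}).
\end{Pf}

\begin{Pf}[Proof of (\ref{main})]
We may assume $d\geq0$. Suppose first that $r<g-1$, or that $r=g-1$ and
$d>0$. Then $d_n>0$ for every $n\geq1$. By (\ref{simple}), all the
corrections in (\ref{triangular}) vanish, so $\I(\alpha)=Q(\alpha)$. By
(\ref{explicit}) the same equality holds if $r>g$, or if $r=g$ and $d=0$.

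The first part now follows from (\ref{duality}). The second part for
$r\neq g$ follows from (\ref{simple}).

Let $r=g$, and put $\alpha_0=\alpha-dF$, so that $d(\alpha_0+kF)=k$. By
(\ref{explicit}) and (\ref{simple}),
\[ \sum_{i=0}^k\binom ki\,\I(\alpha_0+iF)=0\qquad(k\geq1). \]
Binomial inversion gives $\I(\alpha_0+kF)=(-1)^k\I(\alpha_0)$.

Finally, let $r=g-1$ and $d=0$. By (\ref{explicit}),
\[
S_\alpha(q):=\sum_nQ(\alpha+nF)\,q^n=(1-q)^{\chi-2}A_\alpha(q).
\]
By positivity of area, the exponents in this series are bounded below. The
same is true for $\kappa-\alpha$, and (\ref{duality}) says that
\begin{equation}\label{palin}
S_\alpha(q)=(-1)^\chi S_{\kappa-\alpha}(q^{-1}).
\end{equation}
So $S_\alpha$ is a Laurent polynomial. Dividing (\ref{palin}) by
$(1-q)^{\chi-2}$ gives the functional equation.
\end{Pf}

\section{Examples and limitations}

\begin{Pf}[Proof of (\ref{sharp})]
Let $Y$ be the surface and $H$ the class of the pencil. For a high multiple
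of an ample class, the members of a generic pencil are irreducible, and
$H^2\geq K_Y\cdot H+2$. There are then at least $g$ base points. Let $e_i$
be the exceptional curves, and for $k\leq g$ put
$\alpha_k=e_1+\dots+e_k$. This class has $r=k$ and $d=0$.

We compute with the integrable structure. For $n\geq1$, both $\alpha_k-nF$
and $\kappa-\alpha_k-nF$ have negative degree against the pullback of $H$.
They are not effective, so their counts vanish. The only effective divisor
in class $\alpha_k$ is $e_1+\dots+e_k$. Along the corresponding section the
vertical tangent bundle is $\Oh(-1)^{\oplus k}$, so $\I(\alpha_k)=1$.

For $k=g$, the second part of (\ref{main}) gives
\[
\I(\alpha_g+nF)=(-1)^n,\qquad\I(\kappa-\alpha_g-nF)=0\qquad(n\geq1).
\]
For $k=g-1$, neither $S_{\alpha_k}$ nor $S_{\kappa-\alpha_k}$ contains a
negative power of $q$. By (\ref{palin}) both are constant. Therefore
\[ A_{\alpha_{g-1}}(q)=(1-q)^{2-\chi}. \]
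In particular $\I(\alpha_{g-1}+F)=\chi-2$, whereas
$\I(\kappa-\alpha_{g-1}-F)=0$.
\end{Pf}

\noindent We end with two things which are not proved here. When $b_+=1$,
the classes $\gamma_n$ of (\ref{triangular}) can contribute, and we have
not computed them. So for $r<g-1$, and for $r=g-1$ with $d>0$, Theorem
(\ref{Qthm}) is then a statement about $Q$ which we have not converted into
a closed formula for $\I$. Also, we expect $Q$ to equal the Seiberg--Witten
invariant, in Taubes' chamber, for every fibration and every class. We have
not shown this, and none of the arguments above depends on it.

\end{document}
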